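# When do noisy data suffice for stabilization? An exact test for periodic gains, and NP-hardness for constant gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known necessary and sufficient conditions for stabilization from data with energy-bounded noise require a quadratic Lyapunov function common to all consistent systems. We remove this requirement. For constant gains, informativity becomes NP-hard, and the largest tolerable noise level is NP-hard to approximate within a factor $2^{n^c}$ for every fixed $c$. For periodic gains in continuous time, there is an exact polynomial-time test: if the data exclude $B=0$, one memoryless linear law $u=K(t)x$ stabilizes all consistent systems if and only if each of them is stabilizable. Hence no nonlinear or adaptive controller tolerates more noise. With one scalar controller state, the condition on $B$ can be dropped and the result extends to input-output data.

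## 1. Introduction

### 1.1 The question

Consider an unknown system $\dot x=Ax+Bu$ with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. In Wakaiki's setting [1], one observes trajectories $(x_k,u_k)$ on $[0,\tau_k]$ satisfying
$$\dot x_k-p_k=A(x_k-q_k)+B(u_k-r_k).$$
The data Gramian is $\mathcal G=\sum_k\int_0^{\tau_k} z_kz_k^\top dt$, where $z_k$ is the zero-mean primitive of $(\dot x_k,-x_k,-u_k)$. The Gramian formed in the same way from the noise $(p_k,-q_k,-r_k)$ is bounded by a known $\Theta\succeq0$.

Partition matrices with a leading $n\times n$ block. If $\Theta_{11}-\Theta_{12}\Theta_{22}^+\Theta_{12}^\top\succ0$, then by [1, Theorem 2.2] the consistent systems $\Xi=[A\ B]$ form the set
$$\Sigma(\mathcal N)=\{\Xi:\ [I\ \ \Xi]\,\mathcal N\,[I\ \ \Xi]^\top\succeq0\},\qquad \mathcal N=\Theta-\mathcal G .$$
As in [1, Assumption 3.1], we assume that $\mathcal N_{22}\prec0$ and that this set is nonempty. We then call $\mathcal N$ *ellipsoidal*. Completing the square gives
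$$\Sigma(\mathcal N)=\{\Xi:(\Xi-\hat\Xi)R(\Xi-\hat\Xi)^\top\preceq Q\}, \tag{1}$$
where $R=-\mathcal N_{22}$, $\hat\Xi=\mathcal N_{12}R^{-1}$ and $Q=\mathcal N_{11}+\hat\Xi R\hat\Xi^\top\succeq0$. This set is compact and convex.

The basic question of data informativity [3] is whether one controller stabilizes every consistent system.

### 1.2 Previous results

**Informativity.** For noise-free data the question was answered in [3]. For noisy data, exact linear matrix inequality conditions are known for *quadratic* stabilization, which also demands a common quadratic Lyapunov function. See [4, 5] for process noise, [6, 7] for measurement noise, and [1, 2] for continuous time. The extra demand is a recognized restriction; see, for example, [8].

**Complexity.** A given constant gain can be checked against a set (1) using the real stability radius [9]. There is also a formula for the real distance to unstabilizability [10, 11]. Known hardness results rely on many independent uncertain parameters [12], on many plants or constrained gains [13], or on output feedback [14, 15, 16]. They do not cover unconstrained state feedback with one matrix ellipsoid.

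**Richer controllers.** Compact families can be stabilized by nonlinear switching controllers [17]. Linear periodic controllers with memory have been constructed for finite families [18] and for compact families [19]. In discrete time, some compact families of stabilizable systems admit neither a nonlinear static nor a linear dynamic stabilizer [20]. Memoryless time-varying gains were proposed by Brockett [21] for output feedback of a single known plant.

### 1.3 New results

A controller *stabilizes* a family if the closed loops are exponentially stable with uniform constants. Periodic controllers will have piecewise constant coefficients. A *first-order periodic controller* has the form
$$\dot\eta=a(t)\eta+b(t)y,\qquad u=c(t)\eta,\qquad \eta\in\mathbb R .$$

**Theorem 1 (periodic feedback).**

(a) Let $\Sigma$ be a compact set of pairs $(A,B)$ such that
$$0\notin\operatorname{conv}\{B:(A,B)\in\Sigma\}. \tag{H}$$
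Some periodic law $u=K(t)x$ stabilizes $\Sigma$ if and only if every pair in $\Sigma$ is stabilizable.

(b) Let $\Sigma$ be any compact set of systems $\dot x=Ax+Bu$, $y=Cx$. Some first-order periodic controller stabilizes $\Sigma$ if and only if every member is stabilizable and detectable.

Theorem 1 applies to every noise model whose consistent set is compact. For the sets (1), its condition can be tested efficiently. Define a real quadratic form on $\mathbb C^n\cong\mathbb R^{2n}$ by
$$q_{\lambda,\beta}(\eta)=v^*\mathcal Nv+\beta\operatorname{Re}(v^\top\mathcal Nv),\qquad v=(\eta,\lambda\eta,0)\in\mathbb C^{2n+m}.$$

**Theorem 2 (exact informativity).** For ellipsoidal $\mathcal N$, the following are equivalent.

1. Some controller, possibly nonlinear, dynamic and time-varying, drives $x(t)$ to zero for every system in $\Sigma(\mathcal N)$ and every initial state.
2. Every system in $\Sigma(\mathcal N)$ is stabilizable.
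3. For every $\lambda$ with $\operatorname{Re}\lambda\ge0$, there is $\beta\in[0,1]$ such that $q_{\lambda,\beta}$ has at most one nonnegative eigenvalue.
4. A first-order periodic controller with $y=x$ stabilizes $\Sigma(\mathcal N)$.

If no consistent system has $B=0$, they are also equivalent to:

5. A periodic law $u=K(t)x$ stabilizes $\Sigma(\mathcal N)$.

For rational $\mathcal N$, condition 3 and the condition on $B$ are decidable in polynomial time.

Corollary 7 gives the input-output version. Constant gains behave very differently.

**Theorem 3 (constant gains).** From an instance of PARTITION and an integer $\Gamma\ge1$ written in binary, one can compute in polynomial time rational single-input data and a rational $\theta>0$ with the following properties.

- If the instance is solvable, some constant gain stabilizes all systems consistent with the process-noise bound $\Theta=\operatorname{diag}(\Gamma^2\theta I_n,0)$.
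- If it is not solvable, no constant gain stabilizes all systems consistent with the smaller bound $\Theta=\operatorname{diag}(\theta I_n,0)$.

Both bounds satisfy the assumptions of Section 1.1, and $n$ does not depend on $\Gamma$. The same result holds in discrete time, for data $X_+=AX+BU+W$ with $WW^\top\preceq\Gamma^2\theta I$ or $WW^\top\preceq\theta I$.

Take $\Gamma=2^{n^c}$. Unless P = NP, no polynomial-time condition characterizes constant-gain informativity, even up to this factor in the noise amplitude. The proof gives the same inapproximability for maximizing the real stability radius by constant state feedback with one full uncertainty block.

Throughout, $\|\cdot\|$ is the spectral norm, $\operatorname{spr}$ is the spectral radius, and $\mathrm i=\sqrt{-1}$.

## 2. Proof of Theorem 1

Necessity is immediate. An uncontrollable mode ignores the input, and an unobservable mode never excites a linear controller. We prove sufficiency.

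Let $\mathcal T$ be the set of closed-loop transition matrices produced by piecewise constant controller coefficients on finite time intervals. We regard them as continuous, invertible-matrix-valued functions on $\Sigma$. Concatenation makes $\mathcal T$ a semigroup. It suffices to find $\Phi\in\mathcal T$ with $\|\Phi\|<1$ on $\Sigma$ and to repeat its coefficients periodically.

### 2.1 Two lemmas

The first lemma reduces uniform stabilization to stabilization on average.

**Lemma 4.** Suppose that for every Borel probability measure $\mu$ on $\Sigma$, some $\Phi\in\mathcal T$ satisfies $\int\operatorname{spr}\Phi\,d\mu<1$. Then some $\Phi\in\mathcal T$ satisfies $\|\Phi\|<1$ on $\Sigma$.

*Proof.* Fix $\mu$ and a corresponding $\Phi$. By Gelfand's formula and dominated convergence, $\int\|\Phi^N\|^{1/N}d\mu<1$ for large $N$. Hence $\int\log\|\Phi^N\|\,d\mu<0$.

Suppose the convex hull of $\{\log\|\Phi\|:\Phi\in\mathcal T\}$ missed the open cone of strictly negative functions in $C(\Sigma)$. The Hahn–Banach and Riesz theorems would give a probability measure with $\int\log\|\Phi\|\,d\mu\ge0$ for all $\Phi\in\mathcal T$, a contradiction.

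Thus some finite combination $\sum N_j\log\|\Phi_j\|$ with $N_j>0$ is negative on $\Sigma$. By compactness, the $N_j$ can be perturbed to rationals and then scaled to integers. Take $\Phi=\prod\Phi_j^{N_j}$. ∎

**Lemma 5.** Let $U,V$ be bounded matrix functions. Suppose a semigroup of bounded matrix functions is closed under uniform limits and contains $I+UKV$ for every real multiple $K$ of a matrix unit. Then it contains $\exp(-pUU^\top V^\top V)$ for every $p\ge0$.

*Proof.* For a matrix unit $E$,
$$(I+\varepsilon UEV)(I-\varepsilon UEV)=I-\varepsilon^2UE(VU)EV .$$
For any matrix $H$ of the size of $VU$, summing over all matrix units gives $\sum_E EHE=H^\top$. The product of the displayed expressions over all $E$ is therefore
$$I-\varepsilon^2UU^\top V^\top V+O(\varepsilon^4),$$
uniformly. Put $\varepsilon^2=p/N$, take the $N$-th power, and let $N\to\infty$. ∎

### 2.2 Memoryless state feedback

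Fix a probability measure $\mu$. Let $\mathcal S$ be the set of bounded Borel matrix functions in the $L^1(\mu)$-closure of $\mathcal T$.

By dominated convergence, $\mathcal S$ is closed under *bounded limits*, meaning pointwise limits of uniformly bounded sequences. It is also a semigroup. Indeed, let $F_j\to F$ and $G_l\to G$ in $L^1$, with $F_j,G_l\in\mathcal T$ and $F,G$ bounded. Then $F_jG_l\to F_jG$ as $l\to\infty$, and $F_jG\to FG$ as $j\to\infty$.

Let $\Pi_\ell$ be the orthogonal projector onto $(\operatorname{ran}[B,AB,\dots,A^{\ell-1}B])^\perp$, with $\Pi_0=I$. These functions may be discontinuous on $\Sigma$, which is why we work in $L^1(\mu)$. We will show that $\Pi_n\in\mathcal S$.

**Step 1: a Lie algebra of available motions.** Let $\mathfrak g$ consist of the bounded Borel functions $X$ with $e^{tX}\in\mathcal S$ for all real $t$. The product formulas for $e^{X+Y}$ and $e^{[X,Y]}$ converge uniformly, so $\mathfrak g$ is a Lie algebra. It is closed under bounded limits. It contains $BK$ for every constant $K$, because $e^{\tau(A+tBK/\tau)}\to e^{tBK}$ uniformly as $\tau\downarrow0$.

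For constant $m\times n$ matrices $P,Q$, put
$$t_P=\operatorname{tr}(BP),\qquad Y(P,Q)=t_Q\,BP-t_P\,BQ .$$
We claim that
$$f(B)\,Y(P,Q)\in\mathfrak g\quad\text{for every continuous real function } f. \tag{2}$$
The idea of generating parameter dependence by Lie brackets comes from ensemble control [22].

For rank-one matrices, direct multiplication gives
$$[Buk^\top,Bvl^\top]=Y(ul^\top,vk^\top).$$
By bilinearity, the functions $Y(P,Q)$ and the brackets $[BP,BQ]$ have the same linear span. This proves (2) for $f=1$.

Suppose (2) holds for a polynomial $f$. For constant $P,Q,R$, set
$$Z_1=ft_P[BQ,BR],\qquad Z_2=ft_Q[BR,BP],\qquad Z_3=ft_R[BP,BQ].$$
Then $Z_1+Z_2=[BR,fY(P,Q)]\in\mathfrak g$. By cyclic symmetry, $Z_2+Z_3$ and $Z_3+Z_1$ also lie in $\mathfrak g$, so $Z_3\in\mathfrak g$. By the equality of spans, (2) holds for $ft_R$. Every linear function of $B$ is some $t_R$. Induction and the Weierstrass theorem now prove (2).

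**Step 2: removing the range of $B$.** By (H) and separation, there is a constant $K_0$ with $t_0:=\operatorname{tr}(BK_0)>0$ on $\Sigma$. For any continuous matrix function $L(B)$, expanding in matrix units and using (2) gives
$$BL-\frac{\operatorname{tr}(BL)}{t_0}BK_0=\frac{Y(L,K_0)}{t_0}\in\mathfrak g. \tag{3}$$
Take $L=t_0B^\top/\operatorname{tr}(BB^\top)$ and add $BK_0$. This gives
$$D:=t_0BB^\top/\operatorname{tr}(BB^\top)\in\mathfrak g.$$
The contractions $e^{-pD}$ converge to $\Pi_1$ as $p\to\infty$, so $\Pi_1\in\mathcal S$.

Next take $L=Ke^{-pD}$ in (3) and let $p\to\infty$. Since $\Pi_1B=0$, the trace term tends to zero, and we obtain $BK\Pi_1\in\mathfrak g$. This matrix has square zero. Hence
$$(I+BK)\Pi_1=e^{BK\Pi_1}\Pi_1\in\mathcal S .$$

**Step 3: removing the whole reachable subspace.** Put $G_\ell=\Pi_{\ell-1}A^{\ell-1}B$. We prove by induction that
$$(I+G_\ell K)\Pi_\ell\in\mathcal S\quad\text{for every constant }K. \tag{4}$$
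Step 2 is the case $\ell=1$.

Assume (4), which includes $\Pi_\ell\in\mathcal S$. We have $\Pi_\ell G_\ell=0$ and $\Pi_\ell AG_\ell=G_{\ell+1}$. Therefore, uniformly as $\tau\downarrow0$,
$$\Pi_\ell\, e^{\tau A}\,(I+G_\ell K/\tau)\Pi_\ell\ \longrightarrow\ (I+G_{\ell+1}K)\Pi_\ell , \tag{5}$$
and the limit lies in $\mathcal S$.

The bounded functions $X$ that preserve $\operatorname{ran}\Pi_\ell$ and satisfy $X\Pi_\ell\in\mathcal S$ form a semigroup closed under uniform limits. By (5) it contains every $I+G_{\ell+1}K$. Lemma 5 gives
$$e^{-pG_{\ell+1}G_{\ell+1}^\top}\Pi_\ell\in\mathcal S.$$
These contractions converge to $\Pi_{\ell+1}$ as $p\to\infty$, so $\Pi_{\ell+1}\in\mathcal S$. Multiplying the limit in (5) on the right by $\Pi_{\ell+1}$ proves (4) for $\ell+1$.

**Step 4: waiting.** Feedback does not change the dynamics modulo the reachable subspace. Thus $\Pi_ne^{TA}=\Pi_ne^{T(A+BK)}$ for every $K$.

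Each pair in $\Sigma$ has a stabilizing gain and a quadratic Lyapunov function, and both remain valid in a neighbourhood of that pair. A finite cover shows that $\|\Pi_ne^{TA}\|\le\frac12$ on $\Sigma$ for large $T$. Since $\Pi_ne^{TA}\in\mathcal S$, some $\Phi\in\mathcal T$ has $\int\|\Phi\|\,d\mu<1$. Lemma 4 proves (a). ∎

### 2.3 First-order output feedback

Now $\mathcal T$ acts on $(x,\eta)$. Its uniform closure is a semigroup. It contains the *wait* $x\mapsto e^{\tau A}x$. Short pulses in $a$, $b$ and $c$ show that it also contains the following operations, for constant vectors $v,w$:

- the *reset* $\eta\mapsto0$;
- the *read* $\eta\mapsto\eta+w^\top Cx$;
- the *write* $x\mapsto x+Bv\,\eta$.

Suppose all multiples of a vector function $f$ can be written. Write $f/\tau$, wait for time $\tau$, and write $-f/\tau$. As $\tau\downarrow0$, this converges uniformly to writing $Af$. Similarly, for a row function $o$, reading $-o/\tau$, waiting, and reading $o/\tau$ converges to reading $oA$.

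So we can write any multiple of a column of the Kalman controllability matrix $\mathcal C$, and read any multiple of a row of the observability matrix $\mathcal O$. The sequence reset, read, write, reset gives $\operatorname{diag}(I+\mathcal CK\mathcal O,0)$ for every multiple $K$ of a matrix unit. By Lemma 5, the closure contains $\operatorname{diag}(\Psi_p,0)$, where
$$\Psi_p=\exp(-p\,\mathcal C\mathcal C^\top\mathcal O^\top\mathcal O)\,e^{A}.$$

On $\ker\mathcal O$, the map $\Psi_p$ acts as $e^A$. Its spectral radius there is below 1 by detectability.

Put $H=\mathcal O\mathcal C$. By Cayley–Hamilton, $\mathcal OA=A_c\mathcal O$ for a block companion matrix $A_c$ that is bounded on $\Sigma$. Hence
$$\mathcal O\Psi_p=e^{-pHH^\top}e^{A_c}\mathcal O .$$
It follows that $\operatorname{spr}\Psi_p\le\max(1,\|e^{A_c}\|)$ for every $p$.

As $p\to\infty$, the induced map on $\operatorname{ran}\mathcal O$ tends to $(I-HH^+)e^{A_c}$. This limit annihilates the $A_c$-invariant subspace $\operatorname{ran}H$. On the quotient
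$$\operatorname{ran}\mathcal O/\operatorname{ran}H\cong\mathbb R^n/(\ker\mathcal O+\operatorname{ran}\mathcal C)$$
it acts as $e^A$, whose spectral radius there is below 1 by stabilizability.

Thus $\lim_p\operatorname{spr}\Psi_p<1$ at every point of $\Sigma$. For any $\mu$, dominated convergence gives $\int\operatorname{spr}\Psi_p\,d\mu<1$ for large $p$. The spectral radius is uniformly continuous on bounded sets, so the same inequality holds for some element of $\mathcal T$. Lemma 4 proves (b). ∎

**Sharpness of (H).** Suppose $\sum\mu_jB_j=0$ for a convex combination of members of $\Sigma$. For every gain $K(t)$, Liouville's formula gives
$$\sum\mu_j\log\det\Phi_j(t)=t\sum\mu_j\operatorname{tr}A_j.$$
So (H) is necessary in (a) whenever $\operatorname{tr}A\ge0$ on $\Sigma$. In particular, the controller order in (b) cannot be reduced.

## 3. Proof of Theorem 2

The equivalence of (ii) and (iii) below belongs to the theory of real perturbation values [9, 10]. We include a short proof along the same lines.

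**Lemma 6.** Let $\mathcal N$ be ellipsoidal, and let $V$ be a complex matrix of full column rank. The following are equivalent.

(i) There are no $\Xi\in\Sigma(\mathcal N)$ and complex $\eta\ne0$ with $(\eta,\Xi^\top\eta)\in\operatorname{ran}V$.

(ii) $v^*\mathcal Nv<|v^\top\mathcal Nv|$ for every nonzero $v\in\operatorname{ran}V$.

(iii) For some $\beta\in[0,1]$, the real form $q_\beta=h+\beta\operatorname{Re}s$ has at most one nonnegative eigenvalue, where $h(z)=(Vz)^*\mathcal NVz$ and $s(z)=(Vz)^\top\mathcal NVz$.

*Proof.* By (1), the value of the form $\mathcal N$ at a real vector $(\eta,\xi)$ is
$$|Q^{1/2}\eta|^2-|R^{1/2}(\xi-\hat\Xi^\top\eta)|^2 .$$
Suppose this is nonnegative on a real subspace. Then $Q^{1/2}\eta\mapsto R^{1/2}(\xi-\hat\Xi^\top\eta)$ is a well-defined contraction for vectors in that subspace. Extend it by zero on the orthogonal complement of its domain, obtaining a contraction $J$. The subspace then lies in the graph of $\Xi^\top=\hat\Xi^\top+R^{-1/2}JQ^{1/2}$, and $\Xi\in\Sigma(\mathcal N)$. Conversely, $\mathcal N$ is nonnegative on the graph of $\Xi^\top$ for every $\Xi\in\Sigma(\mathcal N)$.

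For $c\in\mathbb C$,
$$2\operatorname{Re}(cv)^\top\mathcal N\operatorname{Re}(cv)=|c|^2v^*\mathcal Nv+\operatorname{Re}(c^2v^\top\mathcal Nv).$$
So $\mathcal N$ is nonnegative on $\operatorname{span}\{\operatorname{Re}v,\operatorname{Im}v\}$ exactly when $v^*\mathcal Nv\ge|v^\top\mathcal Nv|$. This proves (i)⇔(ii).

If $h(z)\ge|s(z)|$ for some $z\ne0$, then every $q_\beta$ is nonnegative on the real plane $\mathbb Cz$. This proves (iii)⇒(ii).

Now suppose (iii) fails. Choose $\beta\in[0,1]$ minimizing the second largest eigenvalue of $q_\beta$, and let $\mathcal E$ be its eigenspace. This eigenvalue is nonnegative. When $\beta$ varies, the eigenvalues that split from it have slopes equal to the eigenvalues of $\operatorname{Re}s$ restricted to $\mathcal E$. We find $z\ne0$ with $h(z)\ge|s(z)|$.

*Case $\beta>0$.* For $z\in\mathcal E$, the function $t\mapsto q_\beta(e^{\mathrm it}z)$ is stationary at $0$, so $s(z)$ is real. By minimality, $\operatorname{Re}s$ is not positive definite on $\mathcal E$. If $\beta<1$, it is not negative definite either. So there is a nonzero $z\in\mathcal E$ with $s(z)=0$, or with $\beta=1$ and $s(z)\le0$. In both cases $h(z)-|s(z)|=q_\beta(z)\ge0$.

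*Case $\beta=0$.* The eigenvalues of $h$ as a real form occur in pairs, so $\mathcal E$ is its top complex eigenspace. If $\dim_{\mathbb C}\mathcal E\ge2$, then $s$ vanishes at some nonzero $z\in\mathcal E$. If $\mathcal E=\mathbb Cz$ with $|z|=1$, the second eigenvalue has right derivative $-|s(z)|$, so again $s(z)=0$. In both cases $h(z)\ge0=|s(z)|$. ∎

*Proof of Theorem 2.* An uncontrollable mode ignores every controller, so 1⇒2. Theorem 1(b) gives 2⇒4, and clearly 4⇒1. If no consistent system has $B=0$, convexity gives (H), and Theorem 1(a) gives 2⇔5.

By the Hautus test, $\Xi$ is unstabilizable exactly when $(\eta,\Xi^\top\eta)=(\eta,\lambda\eta,0)$ for some $\eta\neq0$ and $\operatorname{Re}\lambda\ge0$. Lemma 6 with $V=[I\ \ \lambda I\ \ 0]^\top$ gives 2⇔3.

The coefficients of the characteristic polynomial of $q_{\lambda,\beta}$ are polynomials in the three real variables $\operatorname{Re}\lambda,\operatorname{Im}\lambda,\beta$. They have polynomial degree and bit size, and can be computed by interpolation. By Descartes' rule, their signs determine the number of nonnegative eigenvalues.

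A cylindrical decomposition of $\mathbb R^3$ on which these coefficients, $\operatorname{Re}\lambda$, $\beta$ and $1-\beta$ have constant signs therefore decides condition 3. In fixed dimension, it is computable in polynomial time [23].

Finally, let $\mathcal N'$ be the leading $2n\times2n$ block of $\mathcal N$. A consistent system with $B=0$ exists exactly when $\Sigma(\mathcal N')\neq\emptyset$. By (1), this amounts to positive semidefiniteness of one Schur complement. ∎

For input-output data, [2] shows that the consistent models
$$y^{(L)}+\sum_{\ell<L}\big(R_{u,\ell}u^{(\ell)}+R_{y,\ell}y^{(\ell)}\big)=0$$
have coefficient matrices $\Xi=[R_{u,0}\ R_{y,0}\ \cdots\ R_{u,L-1}\ R_{y,L-1}]$ forming a set $\Sigma(\mathcal N)$, with $\mathcal N$ computed from the data.

**Corollary 7.** If this $\mathcal N$ is ellipsoidal, a first-order periodic controller stabilizes all consistent models if and only if each is stabilizable. For rational $\mathcal N$, this is decidable in polynomial time.

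*Proof.* The observer canonical realizations form a compact family of observable systems, so Theorem 1(b) applies. A model is unstabilizable exactly when
$$\sum_{\ell<L}\lambda^\ell R_{u,\ell}^\top\eta=0,\qquad \lambda^L\eta+\sum_{\ell<L}\lambda^\ell R_{y,\ell}^\top\eta=0$$
for some $\eta\ne0$ and $\operatorname{Re}\lambda\ge0$. Solving for the two blocks with $\ell=0$ rewrites this as $(\eta,\Xi^\top\eta)\in\operatorname{ran}V(\lambda)$, where $V$ is polynomial and has full column rank. Apply Lemma 6 and the same three-variable decision procedure. ∎

## 4. Proof of Theorem 3

We first encode PARTITION as the search for a Hurwitz polynomial in an affine family. Such families also underlie the output-feedback reduction of [14]. We need a version that tolerates small errors and one uncontrolled real root.

A state-feedback gain is unconstrained, so the affine constraints must be enforced by the uncertainty itself. We do this with one lightly damped oscillator.

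Let the instance be positive integers $\nu_1,\dots,\nu_r$. It is solvable if $\sum\sigma_k\nu_k=0$ for some signs $\sigma_k=\pm1$.

Call a quantity *moderate* if it is at most $2^{\pi(\ell)}$, where $\pi$ is a fixed polynomial and $\ell$ is the bit length of the instance together with $\Gamma$. Every small parameter below is a rational number chosen from such a priori bounds, without knowing a solution.

### 4.1 A polynomial problem

We use two classical facts about a real polynomial $\sum_{l\le d}c_ls^l$ with positive leading coefficient.

- **(F1)** If it is Hurwitz, then all $c_l>0$ and $c_{l-1}c_{l+2}\le c_lc_{l+1}$ for $1\le l\le d-2$. This follows from total nonnegativity of the Hurwitz matrix [24].
- **(F2)** If all $c_l>0$ and $c_{l-1}c_{l+2}\le\frac14c_lc_{l+1}$ for $1\le l\le d-2$, then it is Hurwitz. This is a weak form of the Lipatov–Sokolov criterion; see [25].

Put $d=4r+4$, $\varepsilon=1/(100\sum\nu_k)$ and $\gamma=\varepsilon^2/16$. Let $\lambda_l=1/(4\varepsilon)$ for $l=4k+1$ with $1\le k\le r$, and $\lambda_l=\gamma$ otherwise. Define weights
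$$b_0=b_1=b_2=1,\qquad b_{l+2}=b_l\,\lambda_1\cdots\lambda_l\quad(1\le l\le d-2).$$
Every product $\lambda_1\cdots\lambda_l$ is at most $\gamma$. Consequently
$$\frac{b_{l-1}b_{l+2}}{b_lb_{l+1}}=\lambda_l,\qquad b_l\le1,\qquad\sum_{l=3}^db_l\le\varepsilon .$$
Let $b_*=\min_{l\le d}b_l$ and $b_{d+1}=b_*^2$. All weights have polynomial bit size.

Write a polynomial of degree at most $d+1$ as $P=\sum c_ls^l$ with $c_l=b_ly_l$. Consider the constraints
$$\begin{gathered}y_0=y_3=y_d=1,\qquad y_{d+1}=0,\qquad \sum_k\nu_k(y_{4k}-y_{4k+3})=0,\\ y_{4k+1}=y_{4k+2}=1,\qquad y_{4k}+y_{4k+3}=1\qquad(1\le k\le r).\end{gathered}\tag{6}$$
They do not involve $c_1$ or $c_2$. We determine these by the normalization $P(\mathrm i)=\mathrm i$, that is,
$$c_1=1+c_3-c_5+\cdots,\qquad c_2=c_0+c_4-c_6+\cdots. \tag{7}$$

Let $a(s)=\sum_{l\le d}a_ls^l$ be the solution of (6) and (7) with all $y_{4k}=y_{4k+3}=\frac12$. Let $\Lambda$ be the linear map sending a polynomial to the row vector of the linear expressions constrained in (6). Then $\Lambda(P-a)$ is the vector of residuals of $P$.

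**Lemma 8.**

(a) If the instance is solvable, some Hurwitz polynomial $P$ of degree $d$ and polynomial bit size satisfies (6) and (7).

(b) Suppose $P=(\alpha s+\beta)p$, where $\alpha,\beta$ are real and $p$ is monic and Hurwitz of degree $d$. If $P(\mathrm i)=\mathrm i$ and all residuals are at most $\varepsilon$ in absolute value, then the instance is solvable.

*Proof.* (a) Set $(y_{4k},y_{4k+3})$ equal to $(1-\varepsilon,\varepsilon)$ if $\sigma_k=1$, and to $(\varepsilon,1-\varepsilon)$ otherwise. Determine the other coefficients from (6) and (7). Then $y_l\in[\varepsilon,2]$ for all $l\le d$, and
$$\frac{c_{l-1}c_{l+2}}{c_lc_{l+1}}=\lambda_l\frac{y_{l-1}y_{l+2}}{y_ly_{l+1}}.$$
This ratio equals $(1-\varepsilon)/4$ when $\lambda_l=1/(4\varepsilon)$. Otherwise it is at most $4\gamma/\varepsilon^2=1/4$. Apply (F2).

(b) Since $c_0>0$, we have $\beta>0$. Define the Hurwitz polynomial $\tilde P$ to be $P$ if $\alpha\ge0$, and $\beta p$ if $\alpha<0$. Write its coefficients as $\tilde c_l=b_l\tilde y_l$, and put $Y=\max_{l\le d}\tilde y_l$. We claim that
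$$0\le\tilde y_l-y_l\le2\varepsilon Y\qquad(l\le d). \tag{8}$$
Only the case $\alpha<0$ needs proof. In that case $|\alpha|=|c_{d+1}|\le\varepsilon b_*^2$ and $\beta\ge c_d\ge b_*/2$. With $\tilde c_{-1}=0$, this gives
$$0\le \tilde c_l-c_l=(|\alpha|/\beta)\,\tilde c_{l-1}\le2\varepsilon b_*Y,$$
which proves (8).

Since $\tilde y_l>0$, (8) also gives $|y_l|\le Y$ for $l\le d$. The residual bounds and (8) give $\tilde y_l\le1+\varepsilon+4\varepsilon Y$ for $l\ne1,2$. By (7), $y_1,y_2\le1+\varepsilon+\varepsilon Y$, so the same bound holds for $l=1,2$. Hence $Y\le2$.

Now (F1) gives $\tilde y_{4k}\tilde y_{4k+3}\le16\varepsilon$, while $\tilde y_{4k}+\tilde y_{4k+3}\ge1-\varepsilon$. The smaller of these two numbers is therefore at most $40\varepsilon$. By (8), the corresponding $y_l$ satisfies $|y_l|\le40\varepsilon$.

It follows that $y_{4k}-y_{4k+3}$ is within $81\varepsilon$ of some $\sigma_k\in\{\pm1\}$. Thus
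$$\Big|\sum\sigma_k\nu_k\Big|\le\varepsilon+81\varepsilon\sum\nu_k<1 .$$
The sum is an integer, so it is zero. ∎

### 4.2 A real destabilizing perturbation

**Lemma 9.** Let $X,Y$ be real $2\times2$ matrices with $\det Y\ne0$. Some real $\Delta$ with $\|\Delta\|\le|\det Y|^{-1/2}$ satisfies $\det(I-(X+\mathrm iY)\Delta)=0$.

*Proof.* After multiplying by a reflection, we may assume $\det Y>0$. Write a matrix as
$$U=\begin{pmatrix}a+c&d-b\\ d+b&a-c\end{pmatrix},\qquad U_+=(a,b),\quad U_-=(c,d).$$
Then $\det U=U_+\cdot U_+-U_-\cdot U_-$, also for complex entries.

Seek a real $D$ with $D_-=0$ and $D_+=X_++W$. The equation $\det(D-X-\mathrm iY)=0$ becomes
$$|W|^2=|X_-|^2+\det Y,\qquad W\cdot Y_+=-X_-\cdot Y_- .$$
Since $|Y_-|<|Y_+|$, this line is at distance at most $|X_-|$ from the origin. It cuts the circle in a chord of length at least $2\sqrt{\det Y}$. At one endpoint, $|D_+|\ge\sqrt{\det Y}$. The matrix $D$ is $|D_+|$ times a rotation, so $\Delta=D^{-1}$ works. ∎

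### 4.3 The uncertain plant

For a polynomial $f$ of degree below $d$, let $\underline f$ be its row of coefficients. Define a matrix $E_0$ by
$$\underline fE_0=\Lambda\big((s^2+1)f\big).$$
Let $h\in(0,1]$ be a small parameter, fixed below, and put $g=h\varepsilon/(128\Gamma^2)$. The plant has $n=d+2$ states, namely $x=(x_0,\dots,x_{d-1})$, $\xi$ and $\dot\xi$:
$$\dot x=(x_1,\dots,x_{d-1},u)^\top+E_0w_2,\qquad \ddot\xi+8g^2\dot\xi+\xi=w_1,$$
$$z_1=g\xi,\qquad z_2=h\Big(\sum_{l<d}a_lx_l+a_du\Big),\qquad \binom{w_1}{w_2}=\Delta\binom{z_1}{z_2}.$$
Here $\Delta$ is one full real matrix. The system matrices have the form $[A\ B]=\hat\Xi+E_1\Delta F_1$.

Consider any gain $u=kx+k'\xi+k''\dot\xi$ that stabilizes the plant with $\Delta=0$. The closed loop is block triangular. Its $x$-block $A_k$ has the Hurwitz characteristic polynomial $p=s^d-\sum k_ls^l$. The transfer matrix from $w$ to $z$ is
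$$\mathbf M(s)=\begin{pmatrix}g/(s^2+8g^2s+1)&0\\ *&M(s)\end{pmatrix},\qquad M(s)=h\,\underline{(a-a_dp)}\,(sI-A_k)^{-1}E_0 .$$
The entry $*$ vanishes if $k'=k''=0$. The perturbed closed-loop matrix $A_\Delta$ satisfies
$$\det(sI-A_\Delta)=p(s)\,(s^2+8g^2s+1)\det(I-\mathbf M(s)\Delta). \tag{9}$$

Right multiplication of coefficient rows by $A_k$ is multiplication by $s$ modulo $p$. Also, $\operatorname{Im}(\mathrm iI-A_k)^{-1}=-(I+A_k^2)^{-1}$. Hence $\operatorname{Im}M(\mathrm i)=-h\underline fE_0$, where $f$ has degree below $d$ and $(s^2+1)f\equiv a\pmod p$.

The polynomial $P=a-(s^2+1)f$ is the unique real multiple $(\alpha s+\beta)p$ with $P(\mathrm i)=\mathrm i$. By the definition of $E_0$,
$$\operatorname{Im}M(\mathrm i)=h\,\Lambda(P-a). \tag{10}$$

**Unsolvable instances.** By Lemma 8(b) and (10), some entry of $M(\mathrm i)$ has imaginary part larger than $h\varepsilon$ in absolute value. The upper left entry of $\mathbf M(\mathrm i)$ is $-\mathrm i/(8g)$. The two corresponding columns form a triangular matrix $X+\mathrm iY$ with
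$$|\det Y|\ge h\varepsilon/(8g)=16\Gamma^2 .$$
Apply Lemma 9 and pad $\Delta$ with zero rows. By (9), some real $\Delta$ with $\|\Delta\|\le1/(4\Gamma)$ makes $\mathrm i$ a closed-loop eigenvalue. This holds for every nominally stabilizing gain, however large.

**Solvable instances.** Let $p$ be the monic multiple of the polynomial in Lemma 8(a), and take $k'=k''=0$. By (10), $M(\mathrm i)$ is real.

Let $X$ solve $A_k^\top X+XA_k=-I$. By Cramer's rule, $\|X\|$ is moderate. The identity $|v|^2=2\operatorname{Re}v^*X(\mathrm i\omega I-A_k)v$ gives
$$\|(\mathrm i\omega I-A_k)^{-1}\|\le2\|X\|,\qquad |p(\mathrm i\omega)|\ge(2\|X\|)^{-d}.$$
We can therefore fix $h$ in advance, with $1/h$ moderate, so that $\|M\|\le\frac14$ and $\|M'\|\le\frac14$ on the imaginary axis.

Let $\|\Delta\|\le1$, and partition $\Delta$ according to $(w_1,w_2)$ and $(z_1,z_2)$. With $M=M(\mathrm i\omega)$, put
$$\psi(\omega)=\Delta_{11}+\Delta_{12}\frac{M\Delta_{21}}{1-M\Delta_{22}} .$$
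Then $|\psi|\le2$, $|\psi'|\le1$, and $\psi(1)$ is real. Equation (9) becomes
$$\det(\mathrm i\omega I-A_\Delta)=p(\mathrm i\omega)\,(1-M\Delta_{22})\,\big(1-\omega^2+8\mathrm ig^2\omega-g\psi(\omega)\big).$$
By symmetry it suffices to consider $\omega\ge0$.

- If $|\omega-1|\ge3g$, the real part of the last factor has absolute value at least $g$.
- If $|\omega-1|<3g$, then $\omega\ge\frac12$ and $|\operatorname{Im}\psi|\le3g$. The imaginary part of the last factor is at least $4g^2-3g^2=g^2$.

The determinant therefore has modulus at least $\frac34g^2(2\|X\|)^{-d}$. No eigenvalue crosses the imaginary axis along $t\Delta$ for $0\le t\le1$, so $A_\Delta$ is Hurwitz.

We also obtain a margin. For $|\omega|\le\|A_\Delta\|+1$, use $\sigma_{\min}(T)\ge|\det T|/\|T\|^{n-1}$. For larger $|\omega|$, the smallest singular value is at least 1. Hence there is $\delta>0$, with $1/\delta$ moderate, such that
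$$\sigma_{\min}(\mathrm i\omega I-A_\Delta)\ge\delta\qquad(\omega\in\mathbb R,\ \|\Delta\|\le1).$$
Any further perturbation of $A_\Delta$ of norm below $\delta$ preserves stability.

### 4.4 Realization by data

Put $E=[E_1\ \ \kappa I]$ and $F=[F_1^\top\ \ \kappa I]^\top$, and let
$$\mathcal B_\rho=\{\hat\Xi+E\Delta F:\|\Delta\|\le\rho\}.$$
This only enlarges the uncertainty sets. So for an unsolvable instance, no gain stabilizes $\mathcal B_{1/(4\Gamma)}$.

For a solvable instance, the gain above has moderate norm. Choose $\kappa>0$, with $1/\kappa$ moderate, so that the new terms perturb the closed loop by at most $\delta/2$. On $\mathcal B_1$, all closed-loop eigenvalues then have real part at most $-\delta/2$ and moderate modulus.

A rational $LDL^\top$ factorization and a diagonal scaling give a change of state coordinates after which $I\preceq EE^\top\preceq4I$. Put $R=(F^\top F)^{-1}$ and
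$$\mathcal D_\rho=\{\Xi:(\Xi-\hat\Xi)R(\Xi-\hat\Xi)^\top\preceq\rho^2I\}.$$
The set $\mathcal B_\rho$ has the same description with right-hand side $\rho^2EE^\top$. Hence $\mathcal B_{\rho/2}\subseteq\mathcal D_\rho\subseteq\mathcal B_\rho$. A solvable instance thus yields a gain stabilizing $\mathcal D_1$. For an unsolvable instance, no gain stabilizes $\mathcal D_{1/(2\Gamma)}$.

Let $\zeta_j=(\bar x_j,\bar u_j)$ be the columns of $RF^\top$, so that $\sum\zeta_j\zeta_j^\top=R$.

**Continuous time.** On $[0,\tau]$, take the trajectories
$$x_j(t)=\bar x_j+(t-\tau/2)\hat\Xi\zeta_j,\qquad u_j(t)=\bar u_j .$$
The residual of $\Xi=[A\ B]$ is $(\hat\Xi-\Xi)\zeta_j-(t-\tau/2)A\hat\Xi\zeta_j$.

The zero-mean primitives of $1$ and $t-\tau/2$ are orthogonal, with squared norms $\tau^3/12$ and $\tau^5/720$. So $\Xi$ is consistent with $\Theta=\operatorname{diag}(\tau^3\rho^2I/12,0)$ exactly when
$$(\Xi-\hat\Xi)R(\Xi-\hat\Xi)^\top+\frac{\tau^2}{60}A\hat\Xi R\hat\Xi^\top A^\top\preceq\rho^2I .$$
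For $\rho=1$, this set lies in $\mathcal D_1$. For $\rho=1/\Gamma$, it contains $\mathcal D_{1/(2\Gamma)}$ once $\tau$ is small enough, and a moderate $1/\tau$ suffices.

Both sets contain $\hat\Xi$, and $-\mathcal N_{22}\succeq\tau^3R/12\succ0$. The assumptions of Section 1.1 therefore hold. Take $\theta=\tau^3/(12\Gamma^2)$.

**Discrete time.** Take the transitions $(\bar x_j,\bar u_j)\mapsto\bar x_j+\tau\hat\Xi\zeta_j$. The systems consistent with $WW^\top\preceq\tau^2\rho^2I$ are exactly $[I\ 0]+\tau\mathcal D_\rho$.

If $I+\tau A_{\rm cl}$ is Schur, then $A_{\rm cl}$ is Hurwitz. This settles unsolvable instances. For solvable instances, every closed-loop eigenvalue $\lambda$ above satisfies
$$|1+\tau\lambda|^2\le1-\tau\delta+\tau^2|\lambda|^2<1$$
for a suitable $\tau$ with $1/\tau$ moderate. Take $\theta=\tau^2/\Gamma^2$. ∎

The exact decision problem is also NP-hard for a single continuous-time trajectory when general $\Theta$ is allowed, as in [1]. The trajectory with components $ct^{2l}$, $1\le l\le n$, and input $u=c$ on $[0,1]$ has $\mathcal G\succ0$. For a sufficiently large moderate $c$, the bound $\Theta=\mathcal N+\mathcal G$ is positive definite and produces any of the matrices $\mathcal N$ above.

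## 5. An example, and the limits of the results

Periodic gains can tolerate arbitrarily more uncertainty than constant gains. For $0<\epsilon\le1$, consider
$$A=\begin{pmatrix}1&\epsilon\\-\epsilon&1\end{pmatrix},\qquad B=\binom{1}{\vartheta},\qquad|\vartheta|\le1 .$$
Every pair is controllable and (H) holds. Both properties persist on a sufficiently thin matrix ellipsoid around this segment, so one periodic gain stabilizes that ellipsoid.

No constant gain $(k_1,k_2)$ stabilizes even the two systems $\vartheta=0$ and $\vartheta=\epsilon$. Negative trace at $\vartheta=\epsilon$ requires $k_1+\epsilon k_2<-2$. The determinant at $\vartheta=0$ is then $1+\epsilon^2+k_1+\epsilon k_2<0$. The tolerable uncertainty radii thus differ by a factor of at least $1/\epsilon$.

Theorem 2 decides existence in polynomial time, but its proof does not bound the size or switching rate of the periodic gain. Theorems 1 and 2 concern continuous time. Theorem 3 uses binary-encoded numbers and does not assert strong NP-hardness. The complexity for time-invariant dynamic linear controllers of unrestricted order is not settled here.
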